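\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\bP}{\bar\Phi}
\newcommand{\tP}{\tilde P}
\newcommand{\tE}{\tilde E}
\newcommand{\la}{\lambda}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Self-normalized Cram\'er Type Moderate Deviations\\ under Dependence: the Whole Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the range on which a Cram\'er-type moderate deviation theorem holds for the big-block-small-block and interlacing self-normalized sums of Chen, Shao and Wu. The observations have a moment of order $r>2$, and their strong mixing coefficients or functional dependence measures decay like $\exp(-aj^\tau)$. With $k$ big blocks of length $m$, the theorem holds up to a constant multiple of $\min(k^{1/2},m^{\tau/(2-2\tau)})$, even for small blocks of polylogarithmic length. When $\tau=1$ this is the whole range available for $k$ independent summands. We also find the zone in which the Gaussian tail is asymptotically exact, including its logarithmic factor. Examples show that neither range can be enlarged. The result is applied to simultaneous confidence intervals for time series means.
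\end{abstract}

\section{Introduction}

A self-normalized sum has nearly Gaussian tails far from the origin under very few moments. Write $\bP=1-\Phi$ for the standard normal tail, and read $0/0$ as $0$. For $k$ independent centered variables with bounded $(2+\delta)$th moments, $0<\delta\le1$, and variances bounded below, Jing, Shao and Wang \cite{JSW} proved that the self-normalized sum has tail
\begin{equation}\label{jsw}
\bP(x)\exp\{O(1)(1+x)^{2+\delta}k^{-\delta/2}\},\qquad 0\le x\le c\,k^{1/2}.
\end{equation}
The sum never exceeds $k^{1/2}$, so this is the whole range. We shall use the following case of a refinement due to Wang \cite{Wang}; see also the introduction and Theorem 2.1 of \cite{GSS}.

\begin{theorem}[Wang]\label{wang}
Let $\xi_1,\dots,\xi_k$ be independent and centered, with finite fourth moments and $B^2=\sum E\xi_j^2>0$. There are absolute constants $c,A>0$ with the following property. If $y>0$, $(1+y)\sum E|\xi_j|^3\le cB^3$ and $y^3\max E|\xi_j|^3\le cB^3$, then $P\{\sum\xi_j/(\sum\xi_j^2)^{1/2}\ge y\}/\bP(y)$ equals
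\[
\exp\Big\{-\frac{y^3}{3B^3}\sum E\xi_j^3+O(1)\frac{(1+y)^4}{B^4}\sum E\xi_j^4\Big\}\Big\{1+O(1)\frac{1+y}{B^3}\sum E|\xi_j|^3\Big\},
\]
where $|O(1)|\le A$.
\end{theorem}

For dependent data, Chen, Shao and Wu \cite{CSW} (see \cite{CSWX} for the published version, with Xu) self-normalize $k$ sums over big blocks of length $m_1$, separated by small blocks of length $m_2$. Under $\beta$-mixing at rate $\exp(-aj^\tau)$, and also under geometric moment contraction when $m_1=m_2$, they obtain \eqref{jsw} for
\begin{equation}\label{old}
0\le x\le c\min(k^{1/2},m_2^{\tau/2}).
\end{equation}
The second restriction arises from coupling all the blocks with independent copies, since the probability of failure must be smaller than $\bP(x)$. For $\tau=1$ and three moments, the best block lengths give the range $n^{1/4}$, and a tail ratio tending to one for $x=o(n^{1/8})$.

Gao, Shao and Shi \cite{GSS} treat consecutive blocks with four moments and reach $n^{1/10}$. Jirak \cite{Jirak} uses a debiased variance estimator and obtains the relative error $O((1+x^3)n^{-1/2})$ for $x\le cn^{\min(1,\tau)/12}$, with four moments and decaying functional dependence. Other results assume uniform control of conditional laws, through $\psi$-mixing \cite{Fan} or bounded conditional moments \cite{FGLS}.

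In this paper we show that the restriction $x\le cm_2^{\tau/2}$ is unnecessary. The correct range is
\[
0\le x\le c\min\big(k^{1/2},\,m_1^{\tau/(2-2\tau)}\big),
\]
and the second entry is absent when $\tau=1$. We also weaken $\beta$-mixing to strong mixing. Finally, we replace the error in \eqref{jsw} by a smaller one, whose order is optimal whenever it is large. This identifies the exact zone of Gaussian approximation for every choice of block lengths.

The proof discards a small random set of blocks and keeps a Cantor-like set. Such sets come from the work of Merlev\`ede, Peligrad and Rio \cite{MPR1,MPR2} on Bernstein inequalities. Averaging over nearly independent subfamilies goes back to Hoeffding \cite{Hoe} and Janson \cite{Jan}. The exponential tilt and the removal of large summands follow \cite{JSW}. Our additional step is to restore the discarded blocks through two convexity inequalities, which preserve the exact asymptotics of the tail.

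Section \ref{dep} recalls the dependence measures. Section \ref{main} states the theorems and Section \ref{appl} gives an application. The proofs are in Section \ref{proofs}.

\section{Dependence Measures}\label{dep}

Throughout, $a_1,a_2>0$ and $0<\tau\le1$. A rate with $\tau>1$ implies the rate with $\tau=1$. Stationarity is not assumed.

\subsection{Strong mixing}
Let $\alpha(j)$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over $t$, $A\in\sigma(X_i:i\le t)$ and $B\in\sigma(X_i:i\ge t+j)$. The first dependence condition is
\begin{equation}\label{mix}
\alpha(j)\le a_1e^{-a_2j^\tau},\qquad j\ge1.
\end{equation}
It follows from the same bound on the $\beta$-mixing coefficients. We use Davydov's inequality \cite{Rio}: if $U$ and $U'$ are measurable with respect to these two $\sigma$-fields and $1/p+1/p'<1$, then $|\Cov(U,U')|\le C\alpha(j)^{1-1/p-1/p'}\|U\|_p\|U'\|_{p'}$.

\subsection{Functional dependence measures}
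Suppose that $X_i=G_i(\dots,\varepsilon_{i-1},\varepsilon_i)$ with i.i.d.\ innovations $\varepsilon_t$. Let $\Delta_r(j)=\sup_i\|X_i-X_i^{(j)}\|_r$, where $X_i^{(j)}$ is computed after replacing all $\varepsilon_t$, $t\le i-j$, by independent copies. The second condition is geometric moment contraction \cite{WS}:
\begin{equation}\label{gmc}
\Delta_r(j)\le a_1e^{-a_2j^\tau},\qquad j\ge1.
\end{equation}

\section{Main results}\label{main}

We assume that, for some $r>2$, $c_1,c_2>0$ and all $i,l\ge1$, $t\ge0$,
\begin{equation}\label{mom}
EX_i=0,\qquad E|X_i|^r\le c_1^r,\qquad E(X_{t+1}+\dots+X_{t+l})^2\ge c_2^2l.
\end{equation}

\subsection{Block Normalized Sums}
Fix $0<\gamma<1/2$ and take integers $m_1,m_2$ with
\begin{equation}\label{blocks}
n^\gamma\le m_1\le n^{1-\gamma},\qquad (\log n)^{2/\tau}\le m_2\le m_1.
\end{equation}
For large $n$ this includes the lengths $\lfloor n^{\alpha_1}\rfloor$, $\lfloor n^{\alpha_2}\rfloor$, $0<\alpha_2\le\alpha_1<1$, of \cite{CSW}. With $k=\lfloor n/(m_1+m_2)\rfloor$, put
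\[
Y_j=\sum_{i=1}^{m_1}X_{(j-1)(m_1+m_2)+i},\qquad W_n=\frac{\sum_{j=1}^kY_j}{(\sum_{j=1}^kY_j^2)^{1/2}}.
\]
The interlacing sum is the case $m_2=m_1$. The Student version $W_n^*$ has the denominator $(\sum(Y_j-\bar Y)^2)^{1/2}$, where $\bar Y=k^{-1}\sum Y_j$.

\subsection{Moderate Deviation under Strong Mixing or Moment Contraction}
Let $s=\min(r,3)$. Set $L_n=(\log n)^{(r-1)/\tau}$ under \eqref{mix} with $r\le3$, and $L_n=1$ in all other cases. Define
\[
x_n=\min\big(k^{1/2},m_1^{\tau/(2-2\tau)}\big),\qquad
D_n(x)=\frac{(1+x)^4}{k}+\frac{L_n(1+x)^s}{n^{s/2-1}},
\]
with $m_1^{\tau/(2-2\tau)}=\infty$ when $\tau=1$.

\begin{theorem}\label{th1}
Assume \eqref{mom}, \eqref{blocks}, and either \eqref{mix} or \eqref{gmc}. There are positive constants $c_0,A,n_0$, depending only on $r,\tau,\gamma,a_1,a_2,c_1,c_2$, such that
\begin{equation}\label{res}
\Big|\log\frac{P(W_n\ge x)}{\bP(x)}\Big|\le A\Big\{D_n(x)+\frac{(1+x)^2}{k^{1/2}}\Big\}
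\end{equation}
for $n\ge n_0$ and $0\le x\le c_0x_n$. The factor $(1+x)^2$ can be replaced by $1+x$ if $x\le c_0m_2^{\tau/2}$, and also if $m_2=m_1$ and $\tau\ge1/2$. The same statements hold for $W_n^*$.
\end{theorem}

For $0<\delta\le s-2$, the right side of \eqref{res} is at most $C(1+x)^{2+\delta}k^{-\delta/2}$. Hence \eqref{jsw} extends from \eqref{old} to $x\le c_0x_n$. For example, let $\tau=1$ and $m_1=\lfloor n^{\alpha_1}\rfloor$. Then $\log P(W_n\ge x)\sim-x^2/2$ whenever $x\to\infty$ and $x=o(n^{(1-\alpha_1)/2})$. This exponent can be arbitrarily close to $1/2$, while \eqref{old} never passes $1/4$.

\begin{theorem}\label{th2}
Under the conditions of Theorem \ref{th1}, let
\[
z_n=\min\big\{k^{1/4},\ n^{1/2-1/s}L_n^{-1/s},\ m_1^{\tau/(2-2\tau)}\big\}.
\]
Then $P(W_n\ge x)/\bP(x)\to1$ uniformly in $0\le x\le o(z_n)$, and likewise for $W_n^*$.
\end{theorem}

Take $\tau\ge1/2$ and $m_1\asymp n^{1/3}$. The zone is then $o(n^{1/6})$, as for i.i.d.\ observations. This needs $r=3$ under \eqref{gmc}, or any $r>3$ under \eqref{mix}.

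\subsection{Optimality}
In the examples below, $a_1,a_2,c_1,c_2$ depend only on $r,\tau,\gamma$. The examples for \eqref{mix} are even $\beta$-mixing at that rate.

\begin{theorem}\label{th3}
Assume \eqref{blocks} and fix one of the conditions \eqref{mix}, \eqref{gmc}. Call a sequence admissible if it satisfies that condition and \eqref{mom}. There are $c,C>0$ such that the following hold for large $n$.
\begin{itemize}
\item[(1)] Every admissible sequence satisfies $P(W_n\ge x)\le C\exp[-c\min\{x^2,(m_1x^2)^\tau\}]$ for all $x\ge0$.
\item[(2)] If $\tau<1$, there is a stationary admissible sequence, not depending on $n$, for which $P(W_n\ge x)\ge c\exp\{-(6m_1x^2)^\tau\}$ for all $1\le x\le(k-2)^{1/2}$.
\item[(3)] For each $0\le x\le ck^{1/2}$, some admissible sequence has $P(W_n\ge x)/\bP(x)\le Ce^{-cD_n(x)}$.
\end{itemize}
\end{theorem}

By (2), the tail ratio can exceed $e^{x^2/4}$ once $x$ passes a large multiple of $m_1^{\tau/(2-2\tau)}$. Since also $W_n\le k^{1/2}$, the range of Theorem \ref{th1} is optimal up to the constant $c_0$. Parts (1) and (2) give the worst-case order of the logarithm of the tail beyond that range.

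The last term in \eqref{res} is at most $D_n(x)^{1/2}$. So by (3), the order of the bound is optimal whenever $D_n(x)$ is large. Parts (2) and (3) together show that, for a large constant $b$, some admissible sequence has tail ratio outside $(1/2,2)$ at $x=bz_n$. Thus the zone in Theorem \ref{th2} is exact, including the factor $L_n$.

We do not claim that \eqref{res} gives the best rate when $D_n(x)\to0$. At fixed $x$, for instance, the statistic of \cite{Jirak} has a smaller error bound. Consecutive blocks ($m_2=0$) are not covered.

\section{Applications}\label{appl}

Consider a $p$-dimensional series with mean $(\mu_1,\dots,\mu_p)$, whose centered components satisfy the conditions of Theorem \ref{th1} with common constants. Let $Y_{jl}$ be the block sums of component $l$ and $\bar Y_l$ their average. Fix $0<a<1$ and suppose that $\log p=o(z_n^2)$. By Theorem \ref{th2} and Bonferroni's inequality, the intervals
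\[
\frac{\bar Y_l}{m_1}\pm\frac{\Phi^{-1}(1-a/(2p))}{km_1}\Big(\sum_{j=1}^k(Y_{jl}-\bar Y_l)^2\Big)^{1/2},\qquad1\le l\le p,
\]
cover all the means with probability at least $1-a-o(1)$. With $r=3$, $\tau=1$ and $m_1\asymp n^{1/3}$, this allows $\log p=o(n^{1/3})$ under \eqref{gmc} and $\log p=o(n^{1/3}(\log n)^{-4/3})$ under \eqref{mix}. The corresponding condition in \cite{CSW} is $\log p=o(n^{1/4})$.

\section{Proofs}\label{proofs}

We first show that, on a set of blocks with gaps at every scale, the self-normalized sum behaves as if the blocks were independent. We then restore the missing blocks by convexity.

Write $m=m_1$, so that $n/3\le km\le n$. The constants $c,C$ may change from line to line and do not depend on $c_0$. We take $c_0$ small and then $n$ large.

It is convenient to have lattice-valued blocks. Let $U_j$ be i.i.d.\ uniform on $(0,1)$ and independent of the data, and replace $Y_j$ by $n^{-4}\lfloor n^4Y_j+U_j\rfloor$. This keeps the mean zero and moves $Y_j$ by at most $n^{-4}$. \emph{Until Step 5 of the proof of Theorem \ref{th1}, $Y_j$ denotes the rounded sum.}

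For $K\subset\{1,\dots,k\}$ put $S_K=\sum_KY_j$, $V_K^2=\sum_KY_j^2$ and $W_K=S_K/V_K$. We drop the subscript for the full set. On $\{V_K\le n^{10}\}$, the pair $(S_K,V_K)$ has at most $n^{44}$ possible values and $V_K$ has at most $2n^{28}$. We write $\tP$ and $\tE$ when the $Y_j$ are independent with the same marginal laws. Lemmas \ref{cov}--\ref{den} hold under both $P$ and $\tP$.

\subsection{Preliminary lemmas}

Put $u_0=a_2m_2^\tau/5$ and $\eta=e^{-u_0}$. By \eqref{blocks}, $\eta$ is smaller than any fixed power of $1/n$. Let $h(u)=0$ for $u\le u_0$, and $h(u)=\lceil(2u/a_2)^{1/\tau}/m\rceil$ for $u>u_0$.

\begin{lemma}\label{cov}
Let $A'$ lie to the left of $A''$, with at least $h(u)$ integers between them. If $f'$ and $f''$ are $[0,1]$-valued functions of $(Y_j)_{j\in A'}$ and $(Y_j)_{j\in A''}$, then $|\Cov(f',f'')|\le\eta e^{-u}$.
\end{lemma}

\begin{proof}
The two groups of observations are more than $l=m_2+h(u)m$ apart. Under \eqref{mix}, integrating out the $U_j$ bounds the covariance by $\alpha(l)$.

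Under \eqref{gmc}, replace the innovations up to the end of the first group by independent copies, keeping the $U_j$. This makes $f''$ independent of $f'$. Moving a block sum by $d$ changes its rounded value with probability at most $n^4|d|$. So $f''$ changes with probability at most $a_1n^5e^{-a_2l^\tau}$.

Since $2l^\tau\ge m_2^\tau+(h(u)m)^\tau$, both bounds are at most $\eta^2\exp\{-a_2(h(u)m)^\tau/2\}\le\eta e^{-u}$.
\end{proof}

\begin{lemma}\label{moments}
We have $cm\le EY_j^2\le Cm$. For $n^{-1/2}\le\la\le m^{-1/2}$, let $d_\la=\la^4m^2+L_n\la^sm$. Then $\la Y_j=\xi'+\xi''$, where
\[
E\xi'^4+|E\xi'^3|+E|\xi''|+E\xi''^2\le Cd_\la,\qquad E|\xi'|^3\le C(\la^3m^{3/2}+d_\la).
\]
\end{lemma}

\begin{proof}
Since $d_\la\ge n^{-2}$, the rounding error can be put into $\xi''$ and ignored. The lower variance bound follows from \eqref{mom}. Sums over $i$ run over the $j$th block.

\emph{Under \eqref{mix}.} We may assume $r<4$. Davydov's inequality gives $EY_j^2\le Cm$. Choose $\ell=\lceil C(\log n)^{1/\tau}\rceil$ with $\alpha(l)^{1-2/r}\le n^{-20}$ for $l\ge\ell$, and put $M=1/(\la\ell)$. Let $X_i'$ be $X_i1(|X_i|\le M)$ minus its mean, and let $X_i''=X_i-X_i'$. Then $E|X_i'|^p\le CM^{p-r}$ for $r\le p\le4$, and $E|X_i''|^p\le CM^{p-r}$ for $p=1,2$.

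Take $\xi'=\la\sum X_i'$ and $\xi''=\la\sum X_i''$, and note that $e_\la:=m\la^r\ell^{r-1}\le Cd_\la$. We have $E|\xi''|\le Ce_\la$. Separating the lags below and above $\ell$ gives $E\xi''^2\le Ce_\la+Cn^{-18}$.

Cut the block into intervals of length $\ell$, the last possibly shorter. Their contributions $R_l$ to $\xi'$ satisfy $|R_l|\le2$ and $\sum ER_l^2\le C\la^2m$. For $f(y)=|y|^p$, $p=3,4$, we have
\[
f(y+R_l)=f(y-2)+\int_{-2}^2f'(y+t)1(R_l>t)\,dt .
\]
Hence we can replace the $R_l$ of one parity by independent copies, from last to first, and each replacement changes the $p$th absolute moment of their sum by at most $Cn^3\alpha(\ell)$. Rosenthal's inequality now gives
\[
E|\xi'|^p\le C\big(\la^pm^{p/2}+\la^pm\ell^{p-1}\max_iE|X_i'|^p+n^{-16}\big).
\]
The middle term is at most $Ce_\la$ if $p\ge r$, and at most $C\la^3m^{3/2}$ if $p=3<r$.

Finally, $O(m(1+g))$ triples $i_1\le i_2\le i_3$ have larger gap $g$, and $EX_{i_1}'X_{i_2}'X_{i_3}'$ is a covariance across that gap. If $r>3$, it is $O(\alpha(g)^{1-3/r})$, so $|E\xi'^3|\le C\la^3m$. If $r\le3$, it is $O(M^{3-r})$ for $g<\ell$ and $O(M^3n^{-20})$ otherwise, so $|E\xi'^3|\le Ce_\la+Cn^{-17}$.

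\emph{Under \eqref{gmc}.} We may assume $r=s$. Write $X_i=\sum_{d\ge0}X_{i,d}$, where
\[
X_{i,d}=E(X_i\mid\varepsilon_{i-d},\dots,\varepsilon_i)-E(X_i\mid\varepsilon_{i-d+1},\dots,\varepsilon_i).
\]
Then $\|X_{i,d}\|_r\le b_d:=Ce^{-a_2d^\tau}$, and the $X_{i,d}$ are independent along each residue class of $i$ modulo $d+1$. In particular $\|Y_j\|_2\le Cm^{1/2}$.

Truncate $\la X_{i,d}$ at $1$ and center. Let $\xi_d'$ and $\xi_d''$ be the sums over $i$ of the truncated parts and of the remainders. Working in each residue class, with Rosenthal's inequality for $p=3,4$, we get
\begin{align*}
\|\xi_d'\|_p&\le C(d+1)\{\la m^{1/2}b_d+(m\la^rb_d^r)^{1/p}\},&&p=3,4,\\
\|\xi_d''\|_p&\le C(d+1)(m\la^rb_d^r)^{1/p},&&p=1,2.
\end{align*}
In $E\xi'_{d_1}\xi'_{d_2}\xi'_{d_3}$, at most $Cm(1+\max d_l)^2$ terms are nonzero, and each is at most $C\la^r(b_{d_1}b_{d_2}b_{d_3})^{r/3}$ in absolute value. All these bounds are summable, so $\xi'=\sum\xi_d'$ and $\xi''=\sum\xi_d''$ have the stated properties.
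\end{proof}

Let $\psi(y)=\min(y^2,y^4)$ and $q(y)=y^3/(1+y^2)$. The function $q$ is Lipschitz and $|q(y)-y^3|\le y^4$. Also $\psi(y+y')\le16y^4+4y'^2$. Therefore Lemma \ref{moments} gives, for fixed $b$ and $0\le t\le b$,
\begin{equation}\label{psi}
E\psi(t\la Y_j)+|Eq(t\la Y_j)|\le C_b\,d_\la .
\end{equation}

Call a set $K$ of integers \emph{$\rho$-porous} if every $A\subset K$ with $|A|\ge2$ splits into a nonempty left part $A'$ and a nonempty right part $A''$, with at least $h(\rho|A|)$ integers between them. For $N\le k$ define $\theta(\rho,N)=\sum_{l\ge0,\,2^l\le N}2^{1-l}h(\rho2^{l+2})$. Only terms with $\rho2^{l+2}>u_0$ are nonzero, so
\begin{equation}\label{theta}
\theta(\rho,N)\le\frac{16\rho}{u_0}+\frac{C\rho\log n}{m}+\frac{C(\rho N)^{1/\tau}}{mN},
\qquad \theta(\rho,N)=0\ \text{ if }4\rho N\le u_0.
\end{equation}

\begin{lemma}\label{porous}
Let $I$ be an interval of $N$ integers and suppose $\theta=\theta(\rho,N)\le1/2$. There is a random set $K\subset I$, independent of the data, with the following properties.
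\begin{itemize}
\item[(i)] $p=P(j\in K)$ does not depend on $j\in I$, and $p\ge1-\theta$.
\item[(ii)] Always $|I\setminus K|\le2\theta N$.
\item[(iii)] Always $K\cup\{i\}$ is $\rho$-porous, for every $i\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $l$ with $2^l\le N$, remove a hole of $2h(\rho2^{l+2})$ consecutive integers, repeated with period $2^l$. Shift these patterns independently and uniformly, and let $K$ be what remains of $I$. Properties (i) and (ii) are immediate.

Given $A\subset K\cup\{i\}$ with $|A|\ge2$, choose $l$ with $|A|/4<2^l\le|A|/2$. The interval $[\min A,\max A]$ contains a complete hole of level $l$, and this hole contains no point of $A$ other than possibly $i$. So it contains $h(\rho2^{l+2})\ge h(\rho|A|)$ consecutive integers outside $A$.
\end{proof}

\begin{lemma}\label{bern}
There is $c_*>0$ with the following property. Let $0<t\le20$, $u\ge0$ and $tu\le c_*(mu)^\tau$. For $j\in J$, let $\zeta_j\le1$ be a function of $Y_j$ with $Ee^{4t\zeta_j}\le e^\kappa$, where $\kappa\ge0$. Then
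\[
P\Big(\sum_{j\in J}\zeta_j\ge u\Big)\le2k\,e^{-tu+\kappa|J|}.
\]
For large $n$, the condition on $u$ holds whenever $u\le cx_n^2$.
\end{lemma}

\begin{proof}
We may assume $1\le u\le k$. Let $N=\lceil u\rceil$ and $\rho=4t$. For small $c_*$, \eqref{theta} gives $\theta(\rho,N)\le1/2$, and also $h(3tN)\le N$.

Let $A\subset J$ be nonempty and $\rho$-porous, and let $0\le t'\le\rho$. Splitting $A$ and applying Lemma \ref{cov} shows by induction that
\[
E\exp\Big(t'\sum_A\zeta_j\Big)\le(1+\eta)^{|A|-1}e^{\kappa|A|}.
\]
If $J'\subset J$ lies in an interval of $N$ integers, take $K$ from Lemma \ref{porous}. Then $2t\sum_{J'}\zeta_j$ is the average over $K$ of $(2t/p)\sum_{J'\cap K}\zeta_j$. By Jensen's inequality,
\begin{equation}\label{local}
E\exp\Big(2t\sum_{J'}\zeta_j\Big)\le(1+\eta)^{|J'|}e^{\kappa|J'|}.
\end{equation}

Cut $\{1,\dots,k\}$ into intervals of length $N$. Let $Z_1,Z_2,\dots$ be the sums of the $\zeta_j$, $j\in J$, over the intervals of one parity. Put $\Sigma_i=Z_1+\dots+Z_i$ and
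\[
G_i=e^{2t\Sigma_i}1(\Sigma_l<u/2\text{ for all }l<i).
\]
Then $G_i$ is the product of $e^{2tZ_i}\le e^{2tN}$ and a function of the earlier intervals bounded by $\min(G_{i-1},e^{tu})$. Lemma \ref{cov} gives $EG_i\le EG_{i-1}\,Ee^{2tZ_i}+\eta$. With \eqref{local}, this yields $EG_i\le2e^{\kappa|J|}$.

If $\sum_J\zeta_j\ge u$, then for one parity $\Sigma_i$ first reaches $u/2$ at some $i$, and there $G_i\ge e^{tu}$. Apply Markov's inequality and sum over the at most $k$ intervals.
\end{proof}

\begin{lemma}\label{den}
There is $c_3>0$ such that, if $|K|\ge k/2$, then $EV_K^2\ge c_3n$ and
\begin{gather}
P(V_K^2<c_3n)\le\exp\{-c\min(k,n^\tau)\}\le e^{-cx_n^2},\label{small}\\
P(W_K\ge y,\ V_K>n^{10})\le Cn^{-9}e^{-y^2},\qquad0<y\le cx_n.\label{large}
\end{gather}
\end{lemma}

\begin{proof}
Let $Q_j=\min(\la^2Y_j^2,1)\ge\la^2Y_j^2-\psi(\la Y_j)$, where $\la$ is a small constant multiple of $m^{-1/2}$. By \eqref{psi}, $EQ_j\ge q_0$ for a constant $q_0>0$. Put $u=q_0k/4$ and choose $c_3$ with $c_3n\le u/\la^2$. Then $EV_K^2\ge c_3n$, and $V_K^2<c_3n$ implies $\sum_K(EQ_j-Q_j)\ge u$.

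Apply Lemma \ref{bern} with $t=\min\{q_0/16,c_*(mu)^\tau/u\}$. By Hoeffding's lemma we can take $\kappa=2t^2$, and the resulting bound is $2ke^{-tu/2}$. This proves \eqref{small}, since $x_n^2\le k$ and $x_n^2\le(mx_n^2)^\tau\le n^\tau$.

The probability in \eqref{large} is at most $Cn^{-19}$ by Markov's inequality, which suffices for $y<1$. For $y\ge1$, the Cauchy--Schwarz inequality shows that the event forces
\begin{equation}\label{count}
\sum_{j\in K}1(|Y_j|>n)\ge y^2/4 .
\end{equation}
Lemma \ref{bern} with $t=20$ and $\kappa=Cm/n^2$ bounds the probability of \eqref{count} by $6ke^{-5y^2}$. Take the geometric mean of the two bounds.
\end{proof}

\subsection{Comparison with independent blocks}

Fix $0<x\le c_0x_n$ and write
\[
D=D_n(x),\qquad\epsilon=(1+x)k^{-1/2},\qquad\la_0=(1+x)n^{-1/2}.
\]
Then $kd_{\la_0}\le D$. Both $\epsilon$ and $D/(1+x)^2$ can be made as small as we wish by the choice of $c_0$ and $n_0$.

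For $0\le\la\le3c_3^{-1/2}\la_0$, put
\[
\zeta_j=\la Y_j-\tfrac12\la^2Y_j^2\le\tfrac12,\qquad T_K=\sum_K\zeta_j,\qquad M_K=\prod_KEe^{\zeta_j}.
\]
A bounded smooth function satisfies $f(y)=f(0)+f'(0)y+\frac12f''(0)y^2+\frac16f'''(0)q(y)+O(\psi(y))$ on the whole line. Hence \eqref{psi} gives
\begin{equation}\label{taylor}
\begin{gathered}
Ee^{\zeta_j}=1+O(D/k),\qquad E\zeta_je^{\zeta_j}=\tfrac12\la^2EY_j^2+O(D/k),\\
E\zeta_j^2e^{\zeta_j}=\la^2EY_j^2+O(D/k).
\end{gathered}
\end{equation}
In particular $M_K=e^{O(D)}$. Also $|e^{t(y-y^2/2)}-1-ty|\le Cy^2$ for $0\le t\le16$. So we can fix a constant $C_0\ge9$ such that $\kappa=C_0\epsilon^2$ satisfies $e^{-\kappa}\le Ee^{t\zeta_j}\le e^\kappa$ for all these $t$ and $\la$. Set
\[
\rho=3\kappa,\qquad u^*=\kappa k+(\log n)^2,\qquad\theta=\theta(\rho,k).
\]
Since $x\le c_0x_n$, \eqref{theta} gives $\theta\le\rho\le1/4$.

From now on, $K$ is a realization of the random set of Lemma \ref{porous} for $I=\{1,\dots,k\}$. In particular $|K|\ge k/2$. In the next two lemmas, $f$ is a function of $(S_K,V_K)$, or of $(S_K,V_K,Y_i)$ for a single $i\notin K$.

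\begin{lemma}\label{factor}
If $u\le u^*$ and $|f|\le1(T_K\ge u,\,V_K\le n^{10})$, then $|Ef-\tE f|\le n^{-50}M_Ke^{-u}$.
\end{lemma}

\begin{proof}
For $A\subset K\cup\{i\}$, let $\mu_A$ and $\nu_A$ be the laws under $P$ and $\tP$ of
\[
Z_A=\big(S_{A\cap K},\,V^2_{A\cap K},\,Y_i1(i\in A)\big).
\]
If $f$ does not involve $Y_i$, omit $i$ throughout. Write $M_A=M_{A\cap K}\ge e^{-\kappa|A|}$. Define
\[
T(z)=\la z_1-\tfrac12\la^2z_2,\qquad w(z)=e^{\min(T(z),u^*)}1(z_2\le n^{20}),\qquad\|\sigma\|=\int w\,d|\sigma|.
\]
Then $\|\nu_A\|\le M_A$. It suffices to show that $d_A:=\|\mu_A-\nu_A\|/M_A\le n^{-50}$.

Lemma \ref{bern} with $t=4$ gives $\mu_A(T\ge v)\le2ke^{-4v+\kappa|A|}$ for $0\le v\le u^*$, and the same bound for $\nu_A$. Consequently
\begin{equation}\label{apriori}
\int w^2d\mu_A\le3ke^{\kappa|A|},\qquad e^{2u^*}(\mu_A+\nu_A)(T>u^*)\le n^{-70}e^{-\kappa k}.
\end{equation}
For $l=1,2$ and $z_2',z_2''\ge0$ we also have
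\begin{equation}\label{sub}
w(z'+z'')^l\le w(z')^lw(z'')^l+e^{lu^*}\{1(T(z')>u^*)+1(T(z'')>u^*)\}.
\end{equation}

For singletons $d_A=0$. If $|A|\ge2$, split $A=A'\cup A''$ by porosity, so that $Z_A=Z_{A'}+Z_{A''}$. One of these two vectors has third coordinate zero, and thus takes at most $n^{44}$ values with $z_2\le n^{20}$. Apply Lemma \ref{cov} to each such value. This shows that $\mu_A-\mu_{A'}*\mu_{A''}$ has total variation at most $2n^{44}\eta e^{-3\kappa|A|}$ on $\{z_2\le n^{20}\}$.

By \eqref{apriori} and \eqref{sub}, the integral of $w^2$ against $\mu_A+\mu_{A'}*\mu_{A''}$ is at most $13k^2e^{\kappa|A|}$. The Cauchy--Schwarz inequality gives
\[
\|\mu_A-\mu_{A'}*\mu_{A''}\|\le Cn^{23}\eta^{1/2}e^{-\kappa|A|}\le n^{-70}M_A.
\]
Next,
\[
\mu_{A'}*\mu_{A''}-\nu_A=(\mu_{A'}-\nu_{A'})*\mu_{A''}+\nu_{A'}*(\mu_{A''}-\nu_{A''}).
\]
By \eqref{apriori} and \eqref{sub} again, this measure has norm at most $\{d_{A'}(1+d_{A''})+d_{A''}+8n^{-70}\}M_A$. Hence
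\[
1+d_A\le(1+d_{A'})(1+d_{A''})(1+9n^{-70}).
\]
By induction, $d_A\le(1+9n^{-70})^{|A|-1}-1\le n^{-50}$.
\end{proof}

\begin{lemma}\label{tail}
Let $0<y\le3(1+x)$. If $|f|\le1(W_K\ge y)$, then
\begin{equation}\label{compare}
|Ef-\tE f|\le Cn^{-9}e^{-y^2/2+CD}.
\end{equation}
Under both $P$ and $\tP$,
\begin{equation}\label{Ktail}
|P(W_K\ge y)/\bP(y)-1|\le C(D+\epsilon)e^{CD}.
\end{equation}
\end{lemma}

\begin{proof}
For each possible value $v\in[(c_3n)^{1/2},n^{10}]$ of $V_K$, take $\la=y/v$. On $\{W_K\ge y,V_K=v\}$ we have $T_K\ge y^2/2$, and $y^2/2\le u^*$. Apply Lemma \ref{factor} to $f1(V_K=v)$ and sum over $v$. Lemma \ref{den} covers the other values of $V_K$. This proves \eqref{compare}, and it remains to prove \eqref{Ktail} under $\tP$.

Let $\xi_j=\la_0Y_j$ and $e_j=E\xi_j1(|\xi_j|\le1)$, so that $|e_j|\le E\psi(\xi_j)$. Define $\bar\xi_j=\xi_j1(|\xi_j|\le1)$, except that we set $\bar\xi_j=-\operatorname{sign}(e_j)$ on an independent event of probability $|e_j|/(1+|e_j|)$. The $\bar\xi_j$ are independent and centered. Lemma \ref{moments} and \eqref{psi} give
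\begin{gather*}
\tP(\bar\xi_j\ne\xi_j)+|E\bar\xi_j^3|+E\bar\xi_j^4\le CD/k,\\
E\bar\xi_j^2=E\xi_j^2+O(D/k)\asymp\epsilon^2,\qquad E|\bar\xi_j|^3\le C(\epsilon^3+D/k).
\end{gather*}
Let $\bar W_{K'}$ be the self-normalized sum of the $\bar\xi_j$, $j\in K'$. If $|K'|\ge k/4$, Theorem \ref{wang} applies with $B\asymp1+x$. It shows that $\bar W_{K'}$ satisfies \eqref{Ktail} for all $0<y\le3(1+x)$.

Let $J=\{j\in K:\bar\xi_j\ne\xi_j\}$. By the Cauchy--Schwarz inequality, both $(W_K)_+^2$ and $(\bar W_K)_+^2$ are at most $(\bar W_{K\setminus J})_+^2+|J|$. The two statistics agree when $J$ is empty. By independence,
\[
|\tP(W_K\ge y)-\tP(\bar W_K\ge y)|\le\sum_{d\ge1}\frac{(CD)^d}{d!}\max_{J_0\subset K,\,|J_0|=d}\tP\big((\bar W_{K\setminus J_0})_+^2\ge y^2-d\big).
\]
Each probability on the right is at most $Ce^{CD+2d}\bP(y)$. For $d\le y^2/2$ this follows from the preceding paragraph, and for $d>y^2/2$ it is trivial. So the sum is at most $CDe^{CD}\bP(y)$.
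\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Let $d_0\in(0,1)$ be a small constant, to be fixed in Steps 1 and 3 before $c_0$ is chosen.

\medskip\noindent\emph{Step 1: small $x$.} Suppose that $x\le c_0m_2^{\tau/2}$ and $D\le d_0$. Then $4\rho k\le u_0$, so $K$ is the full set. For small $d_0$, \eqref{Ktail} gives $|\log(P(W\ge x)/\bP(x))|\le C(D+\epsilon)$. In all remaining cases $x\ge c_0\log n$, and we assume this in Steps 2--4.

\medskip\noindent\emph{Step 2: two convexity inequalities.} Define
\[
H(a)=E(W_+^2-a)_+=\int_a^\infty P(W_+^2\ge u)\,du,\qquad F(u)=P((W_K)_+^2\ge u),
\]
where $F$ is also averaged over $K$. Use \eqref{Ktail} for $u\le9x^2$, monotonicity for larger $u$, and $F(u)=0$ for $u>k$. This gives
\begin{equation}\label{intF}
\int_a^\infty F(u)\,du\le Ce^{CD}\bP(a^{1/2}),\qquad x^2/2\le a\le3x^2.
\end{equation}

We have $(W_K)_+^2=\sup_{\la\ge0}(2\la S_K-\la^2V_K^2)$. Fix the data and $\la$, average over $K$ using Lemma \ref{porous}(i), and then maximize over $\la$. It follows that $pW_+^2$ is at most the average of $(W_K)_+^2$ over $K$. By Jensen's inequality,
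\begin{equation}\label{upper}
H(a)\le p^{-1}\int_{pa}^\infty F(u)\,du .
\end{equation}

For the other direction, let $g(y)=\max(2y-y^2,-k)$. For any event $G$, any random $\Lambda\ge0$ and any $a\ge0$,
\begin{equation}\label{lower}
(W_+^2-a)_+\ge1_G\Big\{2\Lambda S_K-\Lambda^2V_K^2-a+\sum_{i\notin K}g(\Lambda Y_i)\Big\}.
\end{equation}
Indeed, if no term is truncated, the expression in braces equals $2\Lambda S-\Lambda^2V^2-a$. If some term equals $-k$, the expression is negative, because every other block contributes at most $1$. Each term of the sum in \eqref{lower} involves only one discarded block, so Lemmas \ref{factor} and \ref{tail} apply to it.

\medskip\noindent\emph{Step 3: the case $D\le d_0$.} Put $\delta=x(\theta+1/k)^{1/2}\le Cx^2k^{-1/2}\le Cd_0^{1/2}$. We take $d_0$ small enough that $\delta\le1$. We claim that
\begin{equation}\label{sandwich}
\Big|H(a)-\int_a^\infty F(u)\,du\Big|\le C\delta^2\bP(x)\qquad\text{for }|a-x^2|\le1.
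\end{equation}
The upper bound follows from \eqref{upper}, \eqref{intF} and \eqref{Ktail}, since $(1-p)a\le C\delta^2$.

For the lower bound, fix $K$ and use \eqref{lower} with
\[
G=\{a^{1/2}\le W_K\le3x,\ V_K^2\ge c_3n\},\qquad\Lambda=1_GS_K/V_K^2\le Cxn^{-1/2}.
\]
On $G$ we have $2\Lambda S_K-\Lambda^2V_K^2=W_K^2$. By \eqref{Ktail} and \eqref{small},
\[
E1_G(W_K^2-a)\ge E((W_K)_+^2-a)_+-\bP(x)/k.
\]
Under $\tP$, the centered variable $Y_i$ is independent of $(G,\Lambda)$. Since $g(y)\ge2y-y^2$ and $|g|\le k$, Lemma \ref{tail} gives
\[
E1_Gg(\Lambda Y_i)\ge-EY_i^2\,\tE(1_G\Lambda^2)-Ckn^{-9}e^{-a/2}\ge-C(x^2/k)\bP(x).
\]
There are at most $2\theta k$ indices $i\notin K$. Summing over them and averaging over $K$ proves \eqref{sandwich}.

Now
\[
H(x^2)-H(x^2+\delta)\le\delta P(W\ge x)\le H(x^2-\delta)-H(x^2).
\]
Together with \eqref{sandwich}, this gives
\[
F(x^2+\delta)-C\delta\bP(x)\le P(W\ge x)\le F(x^2-\delta)+C\delta\bP(x).
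\]
By \eqref{Ktail}, $P(W\ge x)/\bP(x)=1+O(D+\delta)$. Fix $d_0$ so small that this error is at most $1/2$. Then \eqref{res} holds in this case.

Suppose in addition that $m_2=m$ and $\tau\ge1/2$. Here $x>c_0m^{\tau/2}$, so \eqref{theta} gives
\[
\theta\le C\big(x^2m^{1-\tau}+x^2\log n+x^{2/\tau}\big)/n\le Cc_0^{-2}x^4/n.
\]
Since $x^3n^{-1/2}\le D$, we get $\delta\le\epsilon+Cc_0^{-1}D$. This is the stated refinement.

\medskip\noindent\emph{Step 4: the case $D>d_0$.} We show that the logarithm of the tail ratio is $O(D)$. By \eqref{upper}, \eqref{intF} and $\theta x^2\le CD$,
\begin{equation}\label{Hup}
H(a)\le x^{-1}e^{-a/2+C_1D},\qquad x^2-1\le a\le3x^2 .
\end{equation}
The upper bound follows, because $P(W\ge x)\le H(x^2-1)$.

For the lower bound, fix $K$ and choose $\la$ by $\la^2EV_K^2=x^2+bD$, with a large constant $b$ specified below. For small $c_0$ this quantity is at most $2x^2$, so \eqref{taylor} applies with constants independent of $b$.

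Define $Q$ by $dQ=M_K^{-1}e^{T_K}d\tP$. Under $Q$ the $\zeta_j$, $j\in K$, are independent. By \eqref{taylor}, $T_K$ has mean $\mu=(x^2+bD)/2+O(D)$ and variance of order $x^2$. The third absolute central moments sum to $O(x^2)$, since $|\zeta_j|^3e^{\zeta_j}\le C\la^2Y_j^2$. By the Berry--Esseen theorem, there is a constant $C_2$ such that $G=\{|T_K-\mu|\le C_2\}$ has $Q(G)\ge1/x$. Therefore
\begin{equation}\label{PG}
\tP(G)\ge x^{-1}M_Ke^{-\mu-C_2}\ge x^{-1}e^{-x^2/2-(b/2+C)D}.
\end{equation}

On $G$ we have $T_K\ge0$, and hence $V_K\le2k^{1/2}/\la\le n^{10}$. Lemma \ref{factor} with $u=\mu-C_2$ and the first inequality in \eqref{PG} show that $|Ef-\tE f|\le n^{-49}\tP(G)$ whenever $|f|\le1_G$. Consequently
\[
P(G)\ge\tP(G)/2,\qquad E1_Gg(\la Y_i)\ge-C(x^2/k)\tP(G)\quad(i\notin K).
\]
Also $2T_K-x^2\ge(b-C)D$ on $G$. Applying \eqref{lower} with $\Lambda=\la$, we obtain
\[
H(x^2)\ge\{(b-C)D/2-C\theta x^2\}\tP(G)\ge\tP(G)
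\]
once $b$ is large. Thus $H(x^2)\ge x^{-1}e^{-x^2/2-C_3D}$.

By \eqref{Hup}, $H(x^2+C_4D)\le H(x^2)/2$ for a large constant $C_4$; here $C_4D\le2x^2$ for small $c_0$. Hence
\[
P(W\ge x)\ge\frac{H(x^2)-H(x^2+C_4D)}{C_4D}\ge e^{-CD}\bP(x).
\]

\medskip\noindent\emph{Step 5: rounding and Studentization.} If the rounded denominator $V$ is at least $1$, the original statistic satisfies $|W_n-W|\le2kn^{-4}\le n^{-2}$. The probability that $V<1$ is negligible by \eqref{small}. Applying the result at $x\pm n^{-2}$ and halving $c_0$ proves the theorem for $W_n$ when $x\ge1/n$. For $0\le x<1/n$, use
\[
P(W_n\ge1/n)\le P(W_n\ge x)\le1-P(-W_n\ge1/n)
\]
and the result for $(-X_i)$.

Finally, $\{W_n^*\ge x\}=\{W_n\ge x'\}$ with $x'=x(1+x^2/k)^{-1/2}\le x$, and $\log(\bP(x')/\bP(x))=O((1+x)^4/k)$. \qed

\subsection{Proofs of Theorems \ref{th2} and \ref{th3}}

If $x=o(z_n)$, then $x=o(x_n)$ and $D_n(x)\to0$. So Theorem \ref{th2} follows from Theorem \ref{th1}.

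\medskip\noindent\textbf{Proof of Theorem \ref{th3}(1).} By Theorem \ref{th1}, we may assume $\log n\le x\le k^{1/2}$. By Step 5 and \eqref{small}, it suffices to treat the rounded sums. Let $t=c'\min\{1,(mx^2)^\tau/x^2\}$ with $c'$ small. Then $c'(\log n)^2\le tx^2\le\min(k,n^\tau)$.

The event $V^2<c_3n$ is covered by \eqref{small}. By \eqref{count} and Lemma \ref{bern}, $P(W\ge x,V>n^{10})\le6ke^{-tx^2/4}$. For each other value $v$ of $V$, take $\la=x/v$ and $\zeta_j=\la Y_j-\la^2Y_j^2/2$. Since $4t\le1$,
\[
Ee^{4t\zeta_j}\le E\exp\{4t\la Y_j-(4t\la Y_j)^2/2\}\le1+Ct^2x^2/k .
\]
Lemma \ref{bern} gives $P(W\ge x,V=v)\le P(\sum\zeta_j\ge x^2/2)\le2ke^{-tx^2/4}$. Summing over at most $2n^{28}$ values of $v$ completes the proof. \qed

\medskip
In the remaining proofs there is no rounding, and the $Z_i$ are i.i.d.\ standard normal.

\medskip\noindent\textbf{Proof of Theorem \ref{th3}(2).} Let $\sigma_t$ be i.i.d.\ random signs, and let $R_t$ be i.i.d.\ with $P(R_t=l)$ proportional to $e^{-l^\tau}$, $l\ge1$. Take all three sequences independent, and put
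\[
X_i=Z_i+\sum_{t\le i}\sigma_t\exp(R_t^{\tau/2})1(R_t>i-t).
\]
The term at lag $j$ has $L^r$ norm at most $Ce^{-j^\tau/(2r)}$. This gives \eqref{gmc} and the moment bound, and the $Z_i$ give the variance bound. The innovations up to time $0$ affect $(X_i)_{i\ge j}$ only if $R_t>j-t$ for some $t\le0$. Hence $\beta(j)\le Ce^{-j^\tau/2}$.

Let $d=\lceil x^2\rceil+1\le\min(k,3x^2)$. The event $\{\sigma_1=1,\ R_1=d(m_1+m_2)\}$ has probability at least $c\exp\{-(6mx^2)^\tau\}$. On it, the term $t=1$ adds the same amount $M\ge\exp(n^{\gamma\tau/2})$ to $Y_1,\dots,Y_d$, and nothing to the later blocks. The other terms are independent of this event. With probability at least $1/2$, their total absolute contribution to the block sums is at most $Cn$. In that case
\[
W_n\ge\frac{dM-Cn}{d^{1/2}M+Cn}\ge(d-1)^{1/2}\ge x. \tag*{\qed}
\]

\medskip\noindent\textbf{Proof of Theorem \ref{th3}(3).} We may assume $x\ge4$. If $X_i=Z_i$, then $W_n$ has density at most $(2\pi)^{-1/2}(1-w^2/k)^{(k-3)/2}$ on $|w|<k^{1/2}$. For $w\ge4$ and large $k$, this is at most $(2\pi)^{-1/2}\exp\{-w^2/2-w^4/(10k)\}$. So the tail ratio is at most $e^{-x^4/(10k)}$. This settles the claim unless $D'=L_nx^sn^{1-s/2}$ exceeds a large multiple of $x^4/k$.

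In that case take
\[
X_i=Z_i+v(\chi_{\lceil i/\ell\rceil}-p),
\]
with i.i.d.\ Bernoulli$(p)$ variables $\chi_l$ independent of the $Z_i$. The parameters are as follows.
\begin{itemize}
\item If $r>3$, let $\ell=v=1$ and $p=1/4$.
\item If $r\le3$, let $\ell=\lfloor(\log n)^{1/\tau}\rfloor$ under \eqref{mix} and $\ell=1$ under \eqref{gmc}. Let $v=c'n^{1/2}/(x\ell)$ with a small constant $c'$, and $p=v^{-r}$. Then $p\le n^{-\gamma/2}$ for large $n$.
\end{itemize}
Condition \eqref{mom} holds. For $\ell=1$ the sequence is i.i.d. Otherwise $\beta(j)=0$ for $j\ge\ell$, and $\beta(j)\le2p\le2e^{-\gamma j^\tau/2}$ for $j<\ell$. So the sequence is admissible.

The $Y_j$ are independent because $\ell\le m_2$. Direct calculation and Rosenthal's inequality give
\[
EY_j^2\asymp m,\qquad EY_j^3\ge cm\ell^2v^3p,\qquad E|Y_j|^l\le C(m^{l/2}+m\ell^{l-1}v^lp),\quad l=3,4.
\]
Put $\Gamma=x^3\ell^2v^3p\,n^{-1/2}$. Then $\Gamma=D'/4$ if $r>3$, and $\Gamma\asymp c'^{\,3-r}D'$ if $r\le3$. Both $x^2/k$ and $\Gamma/x^2$ are small, so Theorem \ref{wang} applies and yields
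\[
\frac{P(W_n\ge x)}{\bP(x)}\le C\exp\Big\{-c\Gamma+C\Gamma\frac{x\ell v}{n^{1/2}}+\frac{Cx^4}{k}\Big\}.
\]
The factor $x\ell v\,n^{-1/2}$ equals $c'$ if $r\le3$, and tends to zero if $r>3$. Fix $c'$ small. Since $D'$ exceeds a large multiple of $x^4/k$, the right side is at most $Ce^{-cD_n(x)}$. \qed

\end{document}
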